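\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ona}{\overline{\nabla}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ib}{\int_{\partial M}}

\title{Sharp Bounds for Wentzell-Laplace Eigenvalues\\ under a Ricci Curvature Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the eigenvalues of the Wentzell-Laplace operator on compact
manifolds with Ricci curvature bounded below and strictly convex boundary. In
dimensions two and three, and on locally conformally flat manifolds, we obtain a
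sharp upper bound for all eigenvalues in terms of the Laplace spectrum of the
boundary. In each dimension $n\ge4$ we show that this bound fails under the Ricci
assumption alone. For non-negative Ricci curvature we give a substitute which is
strictly better than the bound of Xia and Wang except on balls. We also prove the
lower bound conjectured by Xia and Wang when $\beta c\ge n/(n-1)$, where $\beta$
is the Wentzell parameter and $c$ bounds the principal curvatures from below.
\end{abstract}

\noindent\textit{Key words and phrases:} Wentzell-Laplace operator, Steklov
eigenvalues, Ricci curvature, Weyl tensor, Reilly formula, torsion function.

\section{Introduction and Statement of the Results}

Throughout, $(M,\la,\ra)$ is a smooth compact connected Riemannian manifold of
dimension $n\ge2$ with non-empty boundary and outward unit normal $\nu$. The
symbols $\oD,\ona$ refer to $M$, and $\Delta,\na$ to $\pa M$. For a constant
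$\beta\ge0$, the Wentzell problem
\begin{equation}\label{W}
\left\{\begin{array}{ll}
\oD u=0 & \text{in } M,\\
-\beta\Delta u+\pa_\nu u=\lambda u & \text{on } \pa M
\end{array}\right.
\end{equation}
has eigenvalues $0=\lambda_{0,\beta}<\lambda_{1,\beta}\le\lambda_{2,\beta}\le\cdots$,
which are the min-max values of the quotient
\begin{equation}\label{Ray}
\frac{\int_M|\ona u|^2+\beta\ib|\na u|^2}{\ib u^2}
\end{equation}
(see \cite{DKL}). The numbers $p_k=\lambda_{k,0}$ are the Steklov eigenvalues. Let
$0=\eta_0\le\eta_1\le\cdots$ be the eigenvalues of $-\Delta$ on $\pa M$. All
eigenvalues are listed with multiplicity. From \eqref{Ray} one has
\begin{equation}\label{sum}
\lambda_{1,\beta}\ge\beta\eta_1+p_1 .
\end{equation}
On a Euclidean ball of radius $1/c$ this is an equality, with $\eta_1=(n-1)c^2$
and $p_1=c$.

We work under the hypothesis
\begin{equation}\label{H}
\Ric\ge-\kappa,\qquad\text{the principal curvatures of $\pa M$ are at least $c$},
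\end{equation}
where $\kappa\ge0$ and $c>0$ are constants. If $\kappa=0$, then $\pa M$ is
connected and $\eta_1>0$. Assuming \eqref{H}, Xia and Wang
\cite[Theorem 1.1]{XW} proved that
\begin{equation}\label{XW}
\lambda_{1,\beta}\le\beta\eta_1+
\frac{2\eta_1+\kappa+\sqrt{(2\eta_1+\kappa)^2-4(n-1)\eta_1c^2}}{2(n-1)c}.
\end{equation}
The case $\beta=\kappa=0$ goes back to \cite{WX}, and higher eigenvalues are
treated in \cite{N}. For $\kappa=0$, the better estimate
\begin{equation}\label{XX}
p_k\le\frac{\eta_k}{(n-1)c}
\end{equation}
is known under additional curvature assumptions. Karpukhin \cite{K} obtained it
when $n\ge4$ and the Weitzenb\"ock curvature on $2$-forms is non-negative (with a
weaker convexity condition). Chao Xia and Xiong \cite{XX} obtained it for
non-negative sectional curvature. For $n=3$ and $\Ric\ge0$, Karpukhin proved
$p_k<2\eta_k/(3c)$. Our first two theorems show that $\Ric\ge0$ suffices for
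\eqref{XX} if and only if $n\le3$.

Regard the curvature operator as acting on $2$-forms, normalized to be the
identity on the unit sphere. For $n\ge4$ let $w\ge0$ be the maximum over $M$ of
the largest eigenvalue of its Weyl part. Put
\[
\kappa_*=\kappa\quad\text{if }n\le3,\qquad
\kappa_*=\kappa+\frac{n-1}{n-2}\,w\quad\text{if }n\ge4 .
\]

\begin{theorem}\label{T1}
Let $M$ satisfy \eqref{H}. Then for all $\beta\ge0$ and $k\ge1$,
\begin{equation}\label{main}
\lambda_{k,\beta}\le\beta\eta_k+\frac{\eta_k+\kappa_*}{(n-1)c}.
\end{equation}
For $k=1$, equality holds if and only if $\kappa=0$ and $M$ is isometric to a
Euclidean ball of radius $1/c$.
\end{theorem}

Suppose that $n\le3$ or that $M$ is locally conformally flat, so that
$\kappa_*=\kappa$. For $\eta_1>0$, the bound \eqref{main} is then smaller than
\eqref{XW} exactly when $\eta_1+\kappa>(n-1)c^2$. This holds whenever
$\kappa\ge(n-1)c^2$, and, by Lemma \ref{Xia} below, whenever $\kappa=0$ and $M$ is
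not the ball of radius $1/c$. For large $\eta_1$, the last term of \eqref{XW} is
reduced by a factor of about two. The coefficient of $\kappa$ in \eqref{main} is
also optimal (Remark \ref{slab}). For $\kappa=\beta=0$, the inequality is already
contained in \cite{XX} if $n=2$, and in \cite{K} if $n\ge4$ and $w=0$.

The Weyl term cannot be dropped in any dimension in which it is present.

\begin{theorem}\label{T2}
For every $n\ge4$ there is a metric on $B^2\times S^{n-2}$ with $\Ric\ge0$ and
with all principal curvatures of the boundary equal to a constant $c>0$, such that
\[
\lambda_{1,\beta}>\beta\eta_1+1.01\,\frac{\eta_1}{(n-1)c}
\qquad\text{for all }\beta\ge0 .
\]
\end{theorem}

Nevertheless, for $\kappa=0$ one can improve \eqref{XW} in all dimensions with no
information on the Weyl tensor. Given $\eta\ge n-1$, call a pair $(\tau,\gamma)$
\emph{admissible} if
\[
\tau\ge0,\qquad 0\le\gamma\le n-1,\qquad
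\tau(n-1+\tau)^2\le\gamma\,\big(2\eta-(n-1)\tau\big).
\]
Let $\Phi_n(\eta)$ be the largest real number $s$ such that
\begin{equation}\label{Phi}
(n-1)s^2-2\eta s+\eta\le\gamma(s^2-ns+\eta)-2\tau\big((n-1)s-\eta\big)
\end{equation}
for every admissible pair. It exists, since $s=1$ satisfies all these
inequalities and the pair $(0,0)$ confines $s$ to a compact interval.

\begin{theorem}\label{T3}
Let $M$ satisfy \eqref{H} with $\kappa=0$. Then for all $\beta\ge0$,
\begin{equation}\label{T3e}
\lambda_{1,\beta}\le\beta\eta_1+c\,\Phi_n(\eta_1/c^2).
\end{equation}
The function $\Phi_n$ has the following properties.

i) $\displaystyle\Phi_n(\eta)<\frac{\eta+\sqrt{\eta^2-(n-1)\eta}}{n-1}$ for every
$\eta>n-1$.

ii) $\displaystyle\Phi_n(\eta)\le\frac{(n-2)\eta}{n(n-1)-2\eta}$ if
$n-1\le\eta<n(n-1)/2$.
\end{theorem}

By i), the bound \eqref{T3e} is strictly smaller than \eqref{XW} unless $M$ is the
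ball of radius $1/c$. By ii), it recovers \eqref{XX} for $k=1$ up to a factor
$1+O\big(\eta_1/(nc)^2\big)$ when $\eta_1/(nc)^2$ is small. We do not determine
the least constant $C_n$ for which
$\lambda_{1,\beta}\le\beta\eta_1+C_n\eta_1/((n-1)c)$ always holds when $\kappa=0$
and $n\ge4$. Theorem \ref{T2} and \eqref{XW} give $1.01<C_n\le2$, whereas
$C_2=C_3=1$.

We turn to lower bounds. Xia and Wang \cite[(1.14)]{XW} conjectured that
\eqref{H} with $\kappa=0$ implies
\begin{equation}\label{conj}
\lambda_{1,\beta}\ge(n-1)\beta c^2+c .
\end{equation}
By \eqref{sum} and Lemma \ref{Xia}, this would follow from Escobar's conjecture
$p_1\ge c$ \cite{E2}. The latter is true for surfaces \cite{P,E1} and for
non-negative sectional curvature \cite{XX}. It was recently disproved by Sun, Wang
and Wang \cite{SWW} for $n\ge100$ and by Girouard and H\'eli\`ere \cite{GH} for
$n=3$. Since $\lambda_{1,\beta}\to p_1$ as $\beta\to0$, their examples violate
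\eqref{conj} for small $\beta$. We show that \eqref{conj} is true as soon as
$\beta$ is not small.

\begin{theorem}\label{T4}
Let $M$ satisfy \eqref{H} with $\kappa=0$, and let $\beta c\ge n/(n-1)$. Then
\eqref{conj} holds, with equality if and only if $M$ is isometric to a Euclidean
ball of radius $1/c$.
\end{theorem}

The best threshold for $\beta c$ remains open.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We begin with notation. We write $m=n-1$. The second fundamental form of $\pa M$
is $\sigma(X,Y)=\la\ona_X\nu,Y\ra$, and $H=\frac1m\operatorname{trace}\sigma$. For
a smooth function $f$ on $M$ we set $z=f|_{\pa M}$ and $h=\pa_\nu f$. Along
$\pa M$, for $X$ tangent,
\begin{equation}\label{bd}
\ona^2f(\nu,\nu)=\oD f-\Delta z-mHh,\qquad
\ona^2f(\nu,X)=Xh-\sigma(X,\na z).
\end{equation}

Let $i:\pa M\to M$ be the inclusion, $\iota$ the interior product, $\delta$ the
codifferential, and $\|\cdot\|$ the norm of $L^2(M)$. Green's formula for forms is
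\begin{equation}\label{Green}
\int_M\la d\alpha,\omega\ra=\int_M\la\alpha,\delta\omega\ra
+\ib\la i^*\alpha,\iota_\nu\omega\ra .
\end{equation}
Let $\mathcal W$ be the curvature term of the Weitzenb\"ock formula on $2$-forms.
If $\zeta$ is a $1$-form and $\xi$ a $2$-form with $i^*\zeta=0$ and $i^*\xi=0$,
the Reilly formula of Raulot and Savo \cite{RS1} reads
\begin{align}
\|d\zeta\|^2+\|\delta\zeta\|^2&=\|\ona\zeta\|^2+\int_M\Ric(\zeta,\zeta)
+\ib mH\zeta(\nu)^2,\label{R1}\\
\|d\xi\|^2+\|\delta\xi\|^2&=\|\ona\xi\|^2+\int_M\la\mathcal W\xi,\xi\ra
+\ib\big(mH|\iota_\nu\xi|^2-\sigma(\iota_\nu\xi,\iota_\nu\xi)\big).\label{R2}
\end{align}
We also use the pointwise inequality of Gallot and Meyer \cite{GM} for a $q$-form
$\omega$,
\begin{equation}\label{GM}
|\ona\omega|^2\ge\frac{|d\omega|^2}{q+1}+\frac{|\delta\omega|^2}{n-q+1}.
\end{equation}
Equality holds in it if and only if
$\ona_X\omega=\frac1{q+1}\iota_Xd\omega-\frac1{n-q+1}X^\flat\wedge\delta\omega$
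for all $X$. Finally, we need the following result.

\begin{lemma}[\cite{X}]\label{Xia}
If $M$ satisfies \eqref{H} with $\kappa=0$, then $\eta_1\ge mc^2$. Equality holds
only when $M$ is isometric to a Euclidean ball of radius $1/c$.
\end{lemma}

Theorem \ref{T1} rests on the next inequality. The idea of passing from a
harmonic function to a conjugate form comes from \cite{YY,K}, which use the
estimates of \cite{RS2}. Here we use closed $2$-forms, for which \eqref{GM} gives
the right constant also when $n=3$, and we add a second component to absorb the
negative curvature. For surfaces we adapt the maximum principle argument of
\cite{P,E1}.

\begin{proposition}\label{P1}
Let $K\ge0$. Assume that $\Ric\ge-K$, that $\sigma\ge c>0$ and, if $n\ge3$, that
$\mathcal W\ge-\frac{2(n-2)}{n-1}K$. Then every harmonic $f\in C^\infty(M)$
satisfies
\begin{equation}\label{op}
mc\int_M|\ona f|^2\le\ib\big(|\na z|^2+Kz^2\big).
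\end{equation}
If $K>0$ and $f\not\equiv0$, the inequality is strict. If $K=0$, $n\ge3$ and
equality holds, then $\na^2z=-ch\,\la,\ra$ on $\pa M$.
\end{proposition}

\begin{proof}
We may assume that the right side of \eqref{op} is positive. Otherwise $z=0$, or
else $K=0$ and $z$ is locally constant. In the second case the argument below
still gives \eqref{op}, so $f$ is constant and there is nothing more to prove.

\emph{The case $n\ge3$.} Consider the following problem for a $1$-form $\zeta$:
\[
(d\delta+\delta d+2K)\zeta=df\ \text{ in }M,\qquad
i^*\zeta=0,\quad\delta\zeta=0\ \text{ on }\pa M .
\]
These are the relative boundary conditions, so the problem is elliptic and
self-adjoint \cite[Chapter 5, \S9]{T}. Its kernel is trivial. This is clear for
$K>0$. For $K=0$, an element of the kernel is closed and coclosed, so by
\eqref{R1} it is parallel and vanishes on $\pa M$. Hence there is a smooth
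solution $\zeta$. The function $\delta\zeta$ satisfies
$(\delta d+2K)\delta\zeta=\delta df=0$ and vanishes on $\pa M$, so
$\delta\zeta=0$. With $\xi=d\zeta$ we therefore have
\[
df=\delta\xi+2K\zeta,\qquad d\xi=0,\qquad i^*\xi=0 .
\]
Put $D=\|df\|^2$. By \eqref{Green}, $\int_M\la\zeta,\delta\xi\ra=\|\xi\|^2$, and
hence
\begin{equation}\label{D1}
D=\|\delta\xi\|^2+4K\|\xi\|^2+4K^2\|\zeta\|^2 .
\end{equation}
Applying \eqref{Green} to the pairs $(f,\zeta)$ and $(df,\xi)$, we also get
\begin{equation}\label{D2}
D=\int_M\la df,2K\zeta+\delta\xi\ra
=\ib\big(2Kz\,\zeta(\nu)-\la dz,\iota_\nu\xi\ra\big).
\end{equation}

From \eqref{R1}, \eqref{GM} and $H\ge c$,
\begin{equation}\label{e1}
mc\ib\zeta(\nu)^2\le\tfrac12\|\xi\|^2+K\|\zeta\|^2 .
\end{equation}
The boundary integrand in \eqref{R2} is at least $(n-2)c|\iota_\nu\xi|^2$, because
each eigenvalue of $mH-\sigma$ is a sum of $n-2$ principal curvatures. Also
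$|\ona\xi|^2\ge|\delta\xi|^2/(n-1)$ by \eqref{GM}. Multiplying \eqref{R2} by
$(n-1)/(n-2)$ thus gives
\begin{equation}\label{e2}
mc\ib|\iota_\nu\xi|^2\le\|\delta\xi\|^2+2K\|\xi\|^2 .
\end{equation}
Add $4K$ times \eqref{e1} to \eqref{e2}. By \eqref{D1}, the right sides add up to
exactly $D$:
\[
mc\ib\big(4K\zeta(\nu)^2+|\iota_\nu\xi|^2\big)\le D .
\]
The Cauchy-Schwarz inequality in \eqref{D2} now yields
$D^2\le\frac{D}{mc}\ib(Kz^2+|\na z|^2)$, which is \eqref{op}.

Suppose that equality holds. Then \eqref{e2} is an equality, as is \eqref{e1} if
$K>0$. Equality in the Cauchy-Schwarz inequality gives
\[
2K\zeta(\nu)=\frac{Kz}{mc},\qquad -\iota_\nu\xi=\frac{dz}{mc}
\qquad\text{on }\pa M .
\]
If $K>0$, the equality case of \eqref{GM} shows that $\ona\zeta$ is skew. For a
unit tangent vector $X$ we get $0=(\ona_X\zeta)(X)=\zeta(\nu)\sigma(X,X)$, since
$i^*\zeta=0$. Thus $z=0$, a contradiction. If $K=0$, the equality case of
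\eqref{GM} gives $\ona_X\xi=-\frac1mX^\flat\wedge df$. Using $i^*\xi=0$ we find,
for tangent $X,Y$,
\[
-\frac1{mc}\na^2z(X,Y)=\big(\na_X(\iota_\nu\xi)\big)(Y)=(\ona_X\xi)(\nu,Y)
=\frac hm\la X,Y\ra .
\]

\emph{The case $n=2$.} It suffices to prove the strict inequality for $K>0$, since
the case $K=0$ follows by letting $K\to0$. In this part of the proof, $f$ denotes
the extension of $z$ with $\oD f=2Kf$, and a prime denotes the arclength
derivative on $\pa M$. The quotient
\[
\int_M\big(|\ona f|^2+2Kf^2\big)\Big/\ib\big(z'^2+Kz^2\big)
\]
attains a maximum $1/\mu>0$ on $H^1(\pa M)\setminus\{0\}$, because $H^1(\pa M)$
embeds compactly in $H^{1/2}(\pa M)$. For $z\ne0$, the Dirichlet energy of the
harmonic extension is strictly less than the numerator. So it is enough to show
that $\mu\ge c$.

A maximizer is smooth and satisfies $-z''+Kz=\mu h$, with $h\not\equiv0$. Let
$Q=|\ona f|^2-Kf^2$. Bochner's formula and $|\ona^2f|^2\ge2K^2f^2$ give
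$\oD Q\ge0$. On $\pa M$ we have, by \eqref{bd},
\[
\tfrac12Q'=h(h'-\mu z'),\qquad
\tfrac12\pa_\nu Q=(\mu-H)h^2+z'h'-Hz'^2 .
\]
Choose a point of $\pa M$ at which $Q$ attains its maximum over $M$. If $Q$ is
constant, choose it with $h\ne0$. If $Q$ is not constant, then $\pa_\nu Q>0$ at
this point by Hopf's lemma. If $h\neq0$ at the point, then $h'=\mu z'$. If $h=0$
there, then $0\ge\frac12Q''=h'(h'-\mu z')$, so $h'$ lies between $0$ and $\mu z'$.
In both cases $z'h'\le\mu z'^2$, and so
\[
0\le\tfrac12\pa_\nu Q\le(\mu-c)(h^2+z'^2).
\]
Either the first inequality is strict or $h\ne0$. Hence $\mu\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first check that Proposition \ref{P1} applies with $K=\kappa_*$. Let $n\ge3$,
and take an orthonormal basis of eigenvectors of $\Ric$, with eigenvalues $r_i$.
Then $\mathcal W$ is the diagonal operator $e^i\wedge e^j\mapsto(r_i+r_j)e^i\wedge e^j$
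minus twice the curvature operator. By the decomposition of the curvature tensor,
$\mathcal W$ plus twice the Weyl part is diagonal, with entries
\[
\frac{n-4}{n-2}(r_i+r_j)+\frac{2(r_1+\dots+r_n)}{(n-1)(n-2)} .
\]
For $n=3$ this entry is the remaining eigenvalue of $\Ric$. For $n\ge4$ all its
coefficients are non-negative. In both cases it is at least
$-\frac{2(n-2)}{n-1}\kappa$, and therefore
$\mathcal W\ge-\frac{2(n-2)}{n-1}\kappa_*$.

Let $f$ range over the harmonic extensions of the span of eigenfunctions belonging
to $\eta_0,\dots,\eta_k$. By \eqref{op}, the quotient \eqref{Ray} on this
$(k+1)$-dimensional space is at most the right side of \eqref{main}. This proves
\eqref{main}.

Assume equality for $k=1$. Take $z$ with $-\Delta z=\eta_1z$, $\ib z=0$ and
$\ib z^2=1$, and let $f$ be its harmonic extension. Since
$\lambda_{1,\beta}\le\beta\eta_1+\int_M|\ona f|^2$, equality holds in \eqref{op}.
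Thus $\kappa_*=0$, and $\pa M$ is connected by \eqref{op}. Moreover $f$ minimizes
\eqref{Ray} among functions with zero boundary mean, so it solves \eqref{W}. This
means that $h=sz$ with $s=\eta_1/(mc)$. Consequently
\[
\na^2z=-cs\,z\,\la,\ra ,
\]
by Proposition \ref{P1} if $n\ge3$ and trivially if $n=2$. It follows that
$|\na z|^2+csz^2$ is constant, and so
\[
|\ona f|^2=\text{const}+s(s-c)z^2\qquad\text{on }\pa M .
\]
Suppose that $s>c$. The subharmonic function $|\ona f|^2$ is then non-constant,
and it attains its maximum at a point of $\pa M$ where $z^2$ is maximal. There
$\na z=0$, and \eqref{bd} gives
\[
\tfrac12\pa_\nu|\ona f|^2=h(\eta_1z-mHh)=m(c-H)h^2\le0 ,
\]
contradicting Hopf's lemma. Hence $s\le c$, that is, $\eta_1\le mc^2$. By Lemma
\ref{Xia}, $M$ is a Euclidean ball of radius $1/c$. The converse follows from the
values recalled after \eqref{sum}.
\end{proof}

\begin{remark}\label{slab}
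Give $[-l,l]\times S^{n-1}$ the locally conformally flat metric
$dt^2+\varepsilon^2\cosh^2t\;g_{S^{n-1}}$. Then \eqref{H} holds with $\kappa=m$
and $c=\tanh l$, and $\eta_1=0$. For small $\varepsilon$ the first eigenfunction
depends on $t$ alone, and
$\lambda_{1,\beta}=\big(\cosh^ml\int_0^l\cosh^{-m}t\,dt\big)^{-1}$. The right side
of \eqref{main} is $\coth l$. The ratio of the two tends to $1$ as $l\to0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
The metric is a warped product with a small fibre, a standard way of producing
non-negative Ricci curvature. Put $l=n-2\ge2$ and $N=10^4$. Let $(r,\theta)$ be
polar coordinates on the closed unit disc $B^2$, let $x=\log r$, and let a dot
denote $d/dx=r\,d/dr$. Define
\[
\Theta=1+\frac{r^2}{20}-\frac{r^N}{N},\qquad
b=\frac{3r^2}{20}+\mu r^N,\qquad \alpha=\Theta-b,
\]
where $\mu=\frac{l}{l+1}\Theta(1)-\frac3{20}\in(0,\frac9{10})$. On $[0,1]$ we have
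$\Theta\ge1$, $b\ge0$ and $\alpha\le1$. The functions
\[
a=r\exp\Big(-\frac{r^2}{20}-\Big(\mu+\frac1N\Big)\frac{r^N}N\Big),\qquad
J=\exp\Big(\frac{3r^2}{40}+\frac{\mu r^N}N\Big)
\]
satisfy $\dot a=\alpha a$ and $\dot J=bJ$. Since $N$ is even,
\[
g=a^2(dx^2+d\theta^2)+\varepsilon^2J^{2/l}g_{S^l}
\]
is a smooth metric on $M=B^2\times S^l$ for each $\varepsilon>0$.

\emph{Curvature.} The Ricci tensor is diagonal with respect to the radial, angular
and fibre directions. In the fibre directions it equals
$(l-1)\varepsilon^{-2}J^{-2/l}$ plus a bounded function independent of
$\varepsilon$, so it is positive for small $\varepsilon$. In the other directions,
\[
\Ric(\pa_\theta,\pa_\theta)=-\dot\alpha-\alpha b,\qquad
\Ric(\pa_x,\pa_x)=-\dot\Theta+\Theta b-\Big(1+\frac1l\Big)b^2 .
\]
The first is non-negative because
$-\dot\alpha=\frac{r^2}5+(N\mu+1)r^N\ge b\ge\alpha b$. For the second, note that
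$b^2\le\frac9{400}r^2+\frac65\mu r^N$. Hence
\[
\Ric(\pa_x,\pa_x)\ge-\frac{r^2}{10}+r^N+b-\frac32b^2
\ge\frac{13}{800}r^2+\Big(1-\frac45\mu\Big)r^N\ge0 .
\]
The principal curvatures of $\pa M$ are $\alpha/a$ and $b/(la)$, evaluated at
$r=1$. By the choice of $\mu$, both equal
\[
c=\frac{\Theta(1)}{(n-1)\,a(1)} .
\]

\emph{Eigenvalues.} The boundary is the product of a circle of radius $a(1)$ and a
sphere of radius $\varepsilon J(1)^{1/l}$. So $\eta_1=a(1)^{-2}$ for small
$\varepsilon$. There is a basis of Steklov eigenfunctions of the form
$F(r)E(\theta)Y$, where $E$ is $\cos j\theta$ or $\sin j\theta$ and $Y$ is a
spherical harmonic with eigenvalue $\Lambda$. The corresponding Steklov eigenvalue
is
\[
\frac1{a(1)J(1)F(1)^2}\int_{-\infty}^0
J\Big(\dot F^2+\big(j^2+\Lambda\varepsilon^{-2}a^2J^{-2/l}\big)F^2\Big)dx .
\]
If $j=\Lambda=0$, the eigenfunction is constant. If $\Lambda>0$, then
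$\Lambda\ge l$, and the part $-1\le x\le0$ of the integral shows that the
eigenvalue tends to infinity, uniformly in $j$ and $\Lambda$, as
$\varepsilon\to0$.

It remains to treat $j\ge1$, in which case $F(0)=0$. Let $y=1-v$, where
$v=\frac3{80}r^2+\frac\mu Nr^N$. Then $0\le v\le b\le\dot v+2v$, so
\[
\dot y+by+y^2=1-(\dot v+2v-b)-v(b-v)\le1 .
\]
It follows that
\[
\frac d{dx}(JyF^2)\le J(\dot y+by+y^2)F^2+J\dot F^2\le J(F^2+\dot F^2).
\]
Integrating, we see that the eigenvalue is at least $y(1)/a(1)$. Thus, for small
$\varepsilon$,
\[
\frac{(n-1)c\,p_1}{\eta_1}\ge y(1)\Theta(1)
\ge\Big(\frac{77}{80}-\frac1N\Big)\Big(\frac{21}{20}-\frac1N\Big)>1.01 .
\]
The theorem now follows from \eqref{sum}.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

In this section $\Ric\ge0$. Multiplying the metric by $c^2$ replaces $\beta$ by
$\beta c$, $\lambda_{1,\beta}$ by $\lambda_{1,\beta}/c$ and $\eta_1$ by
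$\eta_1/c^2$. We may therefore assume that $c=1$. As before, $m=n-1$.

Both theorems come from one inequality, which couples Reilly's formula with the
torsion function. Let $V\ge0$ be the solution of
\[
\oD V=-n\ \text{ in }M,\qquad V=0\ \text{ on }\pa M .
\]
Put $\rho=-\pa_\nu V>0$ and $B=\ona^2V+\la,\ra$, so that $B$ is trace-free. Let
$P=|\ona V|^2+2V$ be Weinberger's function \cite{We}. By \eqref{bd},
$\ona^2V(\nu,\nu)=mH\rho-n$. Together with Bochner's formula this gives
\begin{equation}\label{Pf}
\tfrac12\oD P=|B|^2+\Ric(\ona V,\ona V)\ge0,\qquad
\tfrac12\pa_\nu P=m\rho(1-H\rho).
\end{equation}
Hence $P$ attains its maximum at a boundary point, where $\pa_\nu P\ge0$ and so
$\rho\le1/H\le1$. Since $P=\rho^2$ on $\pa M$, we obtain the familiar bounds
\begin{equation}\label{rho}
P\le1\ \text{ in }M,\qquad 0<\rho\le1\ \text{ on }\pa M .
\end{equation}

\begin{proposition}\label{P2}
Let $f\in C^\infty(M)$ be harmonic, let $t\in\mathbb R$, and let
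$\gamma\ge\max\{t,0\}$. Then $\ib G\ge0$, where
\begin{equation}\label{G}
\begin{split}
G={}&-2(h-t\rho z)\Delta z-m(h-t\rho z)^2+(1-\gamma)z\Delta z\\
&+\gamma(\rho h^2-nzh)+t^2\big(m\rho z^2+(1-\rho^2)zh\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We expand the non-negative quantity
\[
\int_M\Big(|\ona^2f+tfB|^2+\Ric(\ona f+tf\ona V,\ona f+tf\ona V)\Big)
=I_0+tI_1+t^2I_2 .
\]
Reilly's formula \cite{R} gives
\begin{equation}\label{I0}
I_0=\ib\big(-2h\Delta z-mHh^2-\sigma(\na z,\na z)\big).
\end{equation}

To compute $I_1$, let $U=\la\ona V,\ona f\ra$. Since $\oD V$ and $\oD f$ are
constant and $\ona^2f$ is trace-free, the polarized Bochner formula gives
\[
\oD U=2\la B,\ona^2f\ra+2\Ric(\ona V,\ona f).
\]
Hence $I_1=\int_Mf\,\oD U=\ib(z\,\pa_\nu U-hU)$. On $\pa M$ we have $U=-\rho h$
and, by \eqref{bd},
\begin{align*}
\pa_\nu U&=\ona^2V(\nu,\ona f)+\ona^2f(\nu,\ona V)\\
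&=(mH\rho-n)h-\la\na\rho,\na z\ra+\rho(\Delta z+mHh).
\end{align*}
As $-\ib z\la\na\rho,\na z\ra=\ib\rho(|\na z|^2+z\Delta z)$, we find
\begin{equation}\label{I1}
I_1=\ib\big(2\rho z\Delta z+2mH\rho zh\big)+S,\qquad
S:=\ib\big(\rho|\na z|^2+\rho h^2-nzh\big).
\end{equation}
Green's formula and $\int_M|\ona f|^2=\ib zh$ show that
$S=\int_MV\,\oD|\ona f|^2\ge0$. Using also \eqref{rho}, we get
\begin{equation}\label{S}
tS\le\gamma S\le\gamma\ib\big(|\na z|^2+\rho h^2-nzh\big).
\end{equation}

Finally, by \eqref{Pf}, $I_2=\frac12\int_Mf^2\,\oD(P-1)$. Green's formula gives
\begin{equation}\label{I2}
I_2=\ib\big(m\rho(1-H\rho)z^2+(1-\rho^2)zh\big)-\int_M(1-P)|\ona f|^2 ,
\end{equation}
and the last integral is non-negative by \eqref{rho}.

In $I_0+tI_1+t^2I_2$, the terms containing $H$ add up to
$-\ib mH(h-t\rho z)^2$. The proposition follows from \eqref{I0}--\eqref{I2}, the
bounds $H\ge1$ and $\sigma\ge1$, and $\ib|\na z|^2=-\ib z\Delta z$.
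\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\eta=\eta_1$, so that $\eta\ge m$ by Lemma \ref{Xia}. Let
$-\Delta z=\eta z$ with $\ib z^2=1$, let $f$ be the harmonic extension of $z$, and
put $s=\int_M|\ona f|^2=\ib zh$. By \eqref{Ray},
$\lambda_{1,\beta}\le\beta\eta+s$. So \eqref{T3e} will follow once we show that
$s$ satisfies \eqref{Phi} for each admissible pair $(\tau,\gamma)$.

Apply Proposition \ref{P2} with $t=-\tau$. Let $G_1$ be the expression \eqref{G}
with $\rho$ replaced by $1$, that is,
\[
G_1=-(m-\gamma)h^2+(2\eta-2m\tau-n\gamma)zh+(2\tau+\gamma-1)\eta z^2 .
\]
Subtracting, we find
\[
G_1-G=(1-\rho)\Big[\gamma h^2-\tau\big(2m+(1+\rho)\tau\big)zh
+\tau(2\eta-m\rho\tau)z^2\Big].
\]
The bracket is non-negative. This is clear if $\tau=0$. If $\tau>0$, then
$\gamma>0$, and by admissibility and \eqref{rho},
\[
\tau^2\Big(m+\frac{1+\rho}2\tau\Big)^2\le\tau^2(m+\tau)^2
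\le\gamma\tau(2\eta-m\tau)\le\gamma\tau(2\eta-m\rho\tau).
\]
Hence $\ib G_1\ge0$. Since $\gamma\le m$ and $\ib h^2\ge s^2$, we conclude that
\[
0\le-(m-\gamma)s^2+(2\eta-2m\tau-n\gamma)s+(2\tau+\gamma-1)\eta .
\]
This is \eqref{Phi}, and \eqref{T3e} is proved.

Property ii) is \eqref{Phi} for the admissible pair $(0,m)$.

For i), let $\eta>m$, and let $s_+$ be the larger root of $ms^2-2\eta s+\eta$. The
pair $(0,0)$ gives $\Phi_n(\eta)\le s_+$. It therefore suffices to find an
admissible pair for which $s_+$ violates \eqref{Phi}. For small $\tau>0$, the pair
with $\gamma=\tau(m+\tau)^2/(2\eta-m\tau)$ is admissible. At $s=s_+$ the left side
of \eqref{Phi} vanishes, and the right side is
\[
\frac\tau{2\eta}\Big[(2\eta-ms_+)^2+m^2(\eta-ns_+)\Big]+O(\tau^2).
\]
We have $s_+>\eta/m>1$ and $2\eta-ms_+=\eta/s_+\in(0,m)$. So the bracket is less
than $m^2+m^2(m-n)s_+=m^2(1-s_+)<0$, and \eqref{Phi} fails for small $\tau>0$.
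\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The unit ball gives equality in \eqref{conj}. Suppose that $M$ is not the unit
ball, so that $\eta_1>m$ by Lemma \ref{Xia}, and that
$\lambda_{1,\beta}\le m\beta+1$ for some $\beta\ge n/(n-1)$. We derive a
contradiction.

The function $\beta\mapsto\lambda_{1,\beta}-m\beta$ is concave, hence continuous,
on $(0,\infty)$. It tends to $+\infty$ by \eqref{sum}. After increasing $\beta$ we
may thus assume that $\lambda_{1,\beta}=m\beta+1$. Let $f$ be a corresponding
eigenfunction, and put
\[
a=\frac1\beta\le\frac{n-1}n,\qquad u=z-h,\qquad q=1-\rho\in[0,1).
\]
The boundary condition in \eqref{W} becomes
\begin{equation}\label{bc}
-\Delta z=mz+au .
\end{equation}
Apply Proposition \ref{P2} with $\gamma=t>0$, and substitute \eqref{bc}, $h=z-u$
and $\rho=1-q$ into \eqref{G}. This gives
\begin{align*}
G={}&-tq\big[1-(n+1)t+ntq\big]z^2-\big[n-1+2a-t(1-q)\big]u^2\\
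&+\big[a-(n+a)t+2(n+a)tq-t^2q(2-q)\big]zu .
\end{align*}
Now choose $t=a/(n+a)$. Then $G=-A_1z^2+2A_2zu-A_3u^2$, where
\begin{gather*}
A_1=tq\big[1-(n+1)t+ntq\big],\qquad A_2=q\Big[a-t^2\Big(1-\frac q2\Big)\Big],\\
A_3=n-1+2a-t(1-q).
\end{gather*}
Since $a<1$, we have $(n+1)t<1$ and $t^2<a$. Hence
\[
A_1\ge t(1-t)q^2=\frac{na\,q^2}{(n+a)^2},\qquad 0\le A_2\le aq,\qquad
A_3\ge n-1+2a-t>0 .
\]
Moreover, from $na\le n-1$, $a^3\le a$ and $nt<a$,
\begin{align*}
a(n+a)^2&=n\cdot na+2a\cdot na+a^3\\
&\le n(n-1+2a)-a<n(n-1+2a-t).
\end{align*}
So $A_1A_3>a^2q^2\ge A_2^2$ wherever $q>0$, and there $G$ is a negative definite
form in $(z,u)$. Where $q=0$, we have $G=-A_3u^2$. Thus $G\le0$ on $\pa M$, and
$G=0$ only at points where $u=0$.

Since $\ib G\ge0$, it follows that $u\equiv0$. By \eqref{bc}, $-\Delta z=mz$ with
$z\not\equiv0$. This contradicts $\eta_1>m$ and completes the proof.
\end{proof}

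\end{document}
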